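\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb}
\newcommand{\ep}{\varepsilon}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\ii}{\mathrm{i}}
\begin{document}

\begin{center}
{\Large\bf Convergent threshold expansion\\[2mm] of massive self-energy diagrams}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We prove the threshold expansion for every scalar self-energy diagram with massive lines, with any number of loops and at any threshold, including higher and coinciding ones. The regions are acyclic flows of mass through reduced diagrams. Dimensional regularization suffices to define their contributions, and the resulting series converge. For the sunset diagram with any number of loops and arbitrary masses, we give the potential contribution in closed form and find the exact radius of convergence. At two loops, the hard coefficients are multiple polylogarithms to all orders in $\ep$.
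\end{abstract}

\section*{1. Introduction}

The aim of this paper is to establish the threshold expansion for all totally massive self-energy diagrams. Our starting point is the work of Davydychev and Smirnov \cite{DS}, who applied the prescription of Beneke and Smirnov \cite{BS} to the two-loop sunset diagram with three different masses. They wrote the potential contribution as an eight-fold sum. They reduced the hard one to threshold integrals, evaluated in \cite{BDU,DS} through the finite part in $\ep$. The convergence was examined numerically.

The two-loop expansion was later derived from differential equations \cite{CCR}. Higher orders in $\ep$ were obtained for special masses \cite{OVT}, and for general masses and momentum as elliptic iterated integrals \cite{BMW}. For sunset diagrams with more loops, Groote and Pivovarov \cite{GP} expanded the spectral density using Bessel functions. Mendels \cite{Men} treated general diagrams by cutting configuration-space integrals at an auxiliary radius. A convergent threshold series for the four-loop equal-mass sunset in two dimensions appears in \cite{MV}.

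For general diagrams, we know of no published proof of the prescription. Expansion by regions has been proved for Euclidean limits \cite{Sm} and for parametric integrals with positive coefficients \cite{pos}. The argument of \cite{Jan} takes the list of regions as input. At a threshold, monomials of opposite sign cancel, so that the potential regions are hidden from the Newton polytope \cite{JSS}. Two recent papers \cite{crit} propose to find such regions from critical points, and leave the general proof open. The holonomic theory \cite{KK} constrains the form of a singularity, but does not express its coefficients as integrals over regions.

Let $G$ be a connected graph with $N$ lines and $L$ loops, with all masses $m_e>0$. The momentum $k$ enters at a vertex $A$ and leaves at a vertex $B\neq A$. In $n$ dimensions the diagram is
\begin{equation}
F(k^2)=\int\frac{\dd^np_1\cdots\dd^np_L}{(\ii\pi^{n/2})^L}\prod_e\frac{1}{(m_e^2-q_e^2-\ii0)^{\nu_e}} .
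\end{equation}
Fix any $\mu>0$ and put
\begin{equation}
y=\mu^2-k^2,\qquad z=y/k^2,\qquad \bar\nu=\sum_e\nu_e .
\end{equation}
By homogeneity, $F=(k^2/\mu^2)^{nL/2-\bar\nu}\hat F(z)$, where $\hat F$ is the same integral with $k=(\mu,\vec0)$ and squared masses $m_e^2(1+z)$. The causal prescription corresponds to $\mathrm{Im}\,z<0$.

For a set $S$ of lines, let $H$ be the graph left after deleting them. Contracting the components of $H$ gives the reduced graph $G/H$, with $L_S$ loops. Define
\begin{equation}
\omega_S=\tfrac12(n+1)L_S-\sum_{e\in S}\nu_e .
\end{equation}
A \emph{region} $R$ is a set $S$ with an orientation of its lines, such that:
\begin{itemize}
\item[(a)] energy is conserved at every vertex of $G/H$ when each $e\in S$ carries the energy $m_e$ along its arrow, and $\mu$ enters at $A$ and leaves at $B$;
\item[(b)] $G/H$ has no directed cycle, a self-loop counting as one;
\item[(c)] no bridge $e$ of $H$ is thereby forced to carry the energy $\pm m_e$.
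\end{itemize}
The region is \emph{hard} if $S=\emptyset$ and \emph{potential} otherwise. Conditions (a) and (b) describe a Coleman--Norton process \cite{CN} with all particles at rest.

The contribution of $R$ is defined as in \cite{BS}. For $e\in S$ write $q_e=(m_e,\vec0)+l_e$, so that the denominator is
\[
m_e^2z+\vec l_e^{\;2}-2m_el_{e0}-l_{e0}^2 ,
\]
and count $l_{e0}\sim z$, $\vec l_e\sim\sqrt z$. Expand these propagators in $l_{e0}^2$, and expand the lines of $H$ in $z$ and in the small momenta. Integrating each term over all loop momenta gives
\begin{equation}
F_R(z)=z^{\omega_S}\sum_{j\ge0}c_{R,j}\,z^j .
\end{equation}

\medskip\noindent{\bf Theorem 1.} \emph{For every $G$ and $\mu>0$ there is an $r>0$, independent of $n$ and $\nu_e$, such that}
\begin{equation}\label{main}
\hat F(z)=\sum_R F_R(z),\qquad |z|<r,\quad \mathrm{Im}\,z<0,
\end{equation}
\emph{as meromorphic functions of $n$ and $\nu_e$. For each $S$, the power series, summed over orientations, converges in $|z|<r$. If all $\mathrm{Re}\,\nu_e>0$, the $c_{R,j}$ are finite for $n$ outside a discrete set.}

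\medskip
In particular, for positive integer indices and $n=4-2\ep$, each order in $\ep$ is a polynomial in $\ln z$ whose coefficients are convergent Laurent series in $\sqrt z$.

\medskip\noindent{\bf Theorem 2.} \emph{Let $G$ be the sunset graph with $L\ge2$ loops, $\mu=\sum m_e$, $m=\min m_e$, $\mathrm{Re}\,\nu_e>0$ and $n$ generic.}
\begin{itemize}
\item[(i)] \emph{There is one hard and one potential contribution. The latter is given by eq.~(\ref{FB}).}
\item[(ii)] \emph{As series in $y$, both converge for $|y|<y_0=4m(\mu-m)$. This is their exact radius if $\sum_{e:\,m_e=m}\cos\pi(n/2-\nu_e)\neq0$. As series in $z$, they converge for $|z|<\min\{1,\,y_0/(\mu^2-y_0)\}$.}
\item[(iii)] \emph{Let $L=2$, $n=4-2\ep$, and let the $\nu_e$ be positive integers. After division by $\Gamma(1+2\ep)$, every hard coefficient is, at every order in $\ep$, a linear combination of multiple polylogarithms. The arguments and prefactors are rational in the $m_e$ and $\ii\sqrt{m_1m_2m_3\mu}$.}
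\end{itemize}

Theorem 1 is proved in Sections 2 and 3 and in the Appendix. We use Hepp sectors \cite{Hepp} and a Mellin transform, as was done for Euclidean limits in \cite{BCM}. The additional step is to keep the loop energies unintegrated. In one dimension a mass shell consists of two points, and this makes the threshold accessible to a sector analysis. Section 4 relates the regions to cuts. Sections 5 and 6 prove Theorem 2, and Section 7 contains examples.

\section*{2. Energy integrals in Hepp sectors}

Put $\mu=1$ and $z=-\ii\eta$ with $0<\eta<1$. Take $\mathrm{Re}\,\nu_e$ so large that the alpha representation converges absolutely. Integrating over the spatial components only, we have
\begin{equation}
\hat F=c\int\prod_e\dd\alpha_e\,\alpha_e^{\nu_e-1}\,U(\alpha)^{-\frac{n-1}2}\int\dd^LE\;
\exp\sum_e\alpha_e\left[\ii(E_e^2-m_e^2)-\eta m_e^2\right].
\end{equation}
Here $U$ is the first Symanzik polynomial, $E_e$ is the energy in line $e$, and $c=\ii^{\bar\nu-(n+1)L/2}\pi^{-L/2}/\prod\Gamma(\nu_e)$.

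Choose a smooth $\chi$ with support in $[1,2]$ and $\int\chi(u)\,\dd u/u=1$. Writing $\alpha_e=\lambda_eu_e$ gives
\begin{equation}\label{FW}
\hat F=c\int\prod_e\frac{\dd\lambda_e}{\lambda_e}\,\lambda_e^{\nu_e}\;W(\lambda,\eta),
\end{equation}
where
\[
W=\int\dd^LE\int\prod_e\dd u_e\,\chi(u_e)u_e^{\nu_e-1}\,U(\lambda u)^{-\frac{n-1}2}\,e^{\ii\sum u_e\phi_e},
\qquad
\phi_e=\lambda_e(E_e^2-m_e^2)+\ii\eta\lambda_em_e^2 .
\]
The $u$ integral decreases rapidly in $E$. The interchange of the two integrations is justified by inserting a Gaussian factor in $E$ and then removing it.

A \emph{sector} is an ordering of the $N+2$ numbers $\lambda_1,\dots,\lambda_N,1,1/\eta$. To each pair of neighbours we attach a variable $x_i\in(0,1]$. We call it \emph{upper}, \emph{middle} or \emph{lower} according as the pair lies above $1/\eta$, between $1$ and $1/\eta$, or below $1$. An upper or middle variable is the ratio of the smaller number to the larger, and a lower variable is the square root of this ratio. Thus $\eta$ is the product of the middle variables.

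Let $S_i$ be the set of lines whose $\lambda_e$ lies above the gap $x_i$, and put
\begin{equation}\label{ai}
a_i=\omega_{S_i}\quad\text{(upper, middle)},\qquad
a_i=2\sum_{e\notin S_i}\nu_e-n(L-L_{S_i})\quad\text{(lower)} .
\end{equation}
A line is \emph{long} if $\lambda_e>1$ and \emph{short} otherwise. A function is \emph{flat} at $x_i=0$ if it vanishes there with all its derivatives.

\medskip\noindent{\bf Lemma 1.} \emph{In each sector,}
\[
W\prod_e\lambda_e^{\nu_e}=\prod_i x_i^{a_i}\sum_\sigma g_\sigma(x),
\]
\emph{where the sum is finite and the $g_\sigma$ are smooth on the closed cube and entire in $n,\nu_e$. Each $\sigma$ assigns energies $f_e$ to the long lines. The function $g_\sigma$ is flat at $x_i=0$ if $x_i$ is upper, or if $x_i$ is middle and $f_e\ne\pm m_e$ for some $e\in S_i$.}

\medskip\noindent\emph{Proof.} Run through the lines in order of decreasing $\lambda_e$. Select each line whose momentum is not fixed by $k$ and by the lines already selected. The selected lines $b$ form a basis of loop momenta, and $L_{S_i}$ of them lie in $S_i$. We have $E_e=\mathrm{const}+\sum_bs_{eb}E_b$, where $s_{eb}=0$ unless $\lambda_b\ge\lambda_e$. Hence
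\[
U(\lambda u)=\det\Big(\sum_e\lambda_eu_es_{eb}s_{eb'}\Big)=\tilde U\prod_b\lambda_b ,
\]
where $\tilde U\ge1$ is a polynomial in $u$ and in the ratios $\lambda_e/\lambda_b$ with $s_{eb}\ne0$.

For each long $b$ insert a smooth partition $\theta_+(E_b)+\theta_-(E_b)=1$, with $\theta_\pm=0$ for $\pm E_b\le-m_b/2$. In the term with signs $\sigma_b$, substitute
\[
E_b=\sigma_bm_b+w_b/\lambda_b\quad(b\text{ long}),\qquad E_b=w_b/\sqrt{\lambda_b}\quad(b\text{ short}).
\]
Together with $U$, the Jacobian gives $\lambda_b^{-(n+1)/2}$ for long $b$ and $\lambda_b^{-n/2}$ for short $b$. This yields the exponents (\ref{ai}).

For a short line, $\sqrt{\lambda_e}\,E_e$ is a polynomial in $x$ and $w$. For a long line, $E_e=f_e+\sum_bs_{eb}w_b/\lambda_b$ with a constant $f_e$, and
\[
\mathrm{Re}\,\phi_e=\lambda_e(f_e^2-m_e^2)+\Big(\sum_bs_{eb}w_b\frac{\lambda_e}{\lambda_b}\Big)\Big(2f_e+\sum_bs_{eb}\frac{w_b}{\lambda_b}\Big).
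\]
So the remaining integrand depends on $x$ only through the lower variables and the quantities
\begin{equation}\label{list}
\frac{\lambda_e}{\lambda_b}\ \ (s_{eb}\neq0),\qquad \frac1{\lambda_b}\ \ (b\text{ long}),\qquad \eta\lambda_e,\qquad \lambda_e\ \ (e\text{ long},\ f_e\ne\pm m_e).
\end{equation}
These are monomials in $x$, except for those of the last kind and the $\eta\lambda_e>1$, which are inverse monomials. Let $Y$ be the maximum of $1$ and these inverse monomials.

For long $b$ we have $\mathrm{Re}\,\phi_b=w_b(E_b+\sigma_bm_b)$, and $|E_b+\sigma_bm_b|\ge m_b/2$ on the support of $\theta_{\sigma_b}$. For short $b$ we have $\mathrm{Re}\,\phi_b=w_b^2-\lambda_bm_b^2$. Therefore $|w|\le C(1+|\phi|)$. The expressions for $\phi_e$ then give $Y\le C(1+|\phi|)^2$.

Since $\mathrm{Im}\,\phi_e\ge0$, integration by parts shows that the $u$ integral and all its derivatives decrease faster than any power of $|\phi|$. Derivatives with respect to $x$ produce only powers of $|w|$ and $Y$. Thus every $x$ derivative of the $w$ integrand is $O\big((1+|w|)^{-K}Y^{-K}\big)$ for every $K$, locally uniformly in $n,\nu_e$. This proves smoothness. It also proves flatness, because $Y\ge1/x_i$ in both of the stated cases. $\square$

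\section*{3. The contribution of a region}

We need one more fact, which is proved independently in the Appendix.

\medskip\noindent{\bf Lemma 2.} \emph{There is an $r>0$ such that, for $|z|<r$ and $\mathrm{Im}\,z<0$, $\hat F$ is a finite sum of terms $z^\gamma(\ln z)^ph(z)$. Here $\gamma$ is an affine function of $n,\nu_e$, the number $p$ is a non-negative integer, and $h$ is holomorphic in $|z|<r$ and meromorphic in $n,\nu_e$.}

\medskip\noindent{\bf Exponents.} By Lemma 2, the series for $\hat F$ can be read off from the poles of $M(s)=\int_0^1\eta^{s-1}\hat F\,\dd\eta$. By Lemma 1, $M(s)$ is a sum over sectors and signs of constant multiples of
\begin{equation}\label{mellin}
\int_{[0,1]^{N+1}}\prod_i\dd x_i\,x_i^{a_i-1}\prod_{\rm middle}x_i^s\;g_\sigma(x).
\end{equation}
The poles in $s$ come from the Taylor expansion in a middle variable, and lie at $s=-\omega_S-j$ with $j=0,1,\dots$ Different middle variables have different sets $S_i$. For generic indices the $\omega_S$ are distinct modulo integers, so the poles are simple.

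Hence $\hat F$ is a sum over $S$ of $z^{\omega_S}$ times a power series. Each series consists of those terms of Lemma 2 whose exponents equal $\omega_S$ modulo integers. It therefore converges in $|z|<r$, and the identity continues meromorphically to all $n,\nu_e$.

\medskip\noindent{\bf Coefficients.} Fix $S$ and put $\lambda_e=\beta_e/\eta$ for $e\in S$. Consider the sectors that have a middle variable $x_i$ with $S_i=S$. They correspond one-to-one to pairs of orderings, one of $\{\beta_e\}\cup\{1\}$ and one of $\{\lambda_e:e\notin S\}\cup\{1\}$. The other $x$'s are the Hepp variables of these two orderings, and $x_i$ is $\eta$ divided by a monomial in them.

The residue at $s=-\omega_S-j$ is thus obtained as follows. Expand the integrand of (\ref{FW}) in $\eta$ at fixed $\beta_e$ ($e\in S$) and $\lambda_e$ ($e\notin S$), and take the coefficient of $\eta^{\omega_S+j}$. Integrate it over all these parameters, continuing analytically in each sector separately. This is the usual definition of a regularized integral with both ultraviolet and infrared divergences. The result cannot depend on $\chi$, since $\hat F$ does not.

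By flatness, only those signs survive for which all lines of $S$ are on shell. These are the orientations satisfying (a). For $b\in S$, the difference $E_b-\sigma_bm_b=\eta w_b/\beta_b$ is of order $\eta$, and $\theta_{\sigma_b}$ may be replaced by $1$. The bounds in Lemma 1 allow us to expand under the integrals. For the lines of $S$ we then expand in $l_{e0}^2$, and for the lines of $H$ in $\eta$ and in the small energies.

Finally, $U^{-(n-1)/2}$ is the Gaussian integral over the spatial momenta. Its expansion in $\eta$ is the term-by-term integral after the rescaling $\vec q_b\to\sqrt\eta\,\vec q_b$ for $b\in S$. So we have recovered the prescription of Section 1 in the alpha representation, with the energy integrals taken first, as in \cite{DS}.

\medskip\noindent{\bf Vanishing terms.} After the expansion, the small energies enter through polynomials and through the phase $\exp(2\ii\sum_{e\in S}\alpha_em_el_{e0})$. Their integrals give derivatives of delta functions, which impose $\sum\pm m_e\alpha_e=0$ around every cycle of $G/H$. Along a directed cycle all the signs agree, so the term vanishes. This gives (b).

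If a bridge $e$ of $H$ is on shell, its whole exponent is of order $\eta$. Each term then depends on $\lambda_e$ as $\lambda_e^{\nu_e}$ times a polynomial, and is annihilated by a product of operators $\lambda_e\partial/\partial\lambda_e-\nu_e-j'$. The regularized integral of a total derivative is zero: the boundary terms of adjacent sectors cancel, and those at $x=0$ vanish by continuation. Thus $\prod_{j'}(\nu_e+j')$ times the integral is zero, and the integral vanishes identically. This gives (c), and proves eq.~(\ref{main}).

\medskip\noindent{\bf Dimensional regularization suffices.} Let $R$ be a region and $\mathrm{Re}\,\nu_e>0$. A pole of $c_{R,j}$ can arise only when the exponent of one of the remaining variables $x_{i'}$ is a non-positive integer. Upper variables produce no poles, by flatness. The exponent of a lower variable either depends on $n$ or has positive real part. A middle variable with $S_{i'}=S'$ has the exponent $\omega_{S'}-\omega_S-j$, which depends on $n$ unless $L_{S'}=L_S$. Two cases with $L_{S'}=L_S$ remain.

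If $S'\supset S$, the lines of $S'\setminus S$ are bridges of $H$. They are off shell by (c), so $g_\sigma$ is flat in $x_{i'}$.

If $S'\subset S$, all basis lines of $S$ lie in $S'$. Every quantity in (\ref{list}) that contains $x_i$ then also contains $x_{i'}$. The $j$-th Taylor coefficient in $x_i$ is therefore divisible by $x_{i'}^j$. This raises the exponent to $\sum_{e\in S\setminus S'}\nu_e$, which has positive real part.

So all poles depend on $n$, and they form finitely many arithmetic progressions. The proof of Theorem 1 is complete. $\square$

\section*{4. Regions and cuts}

Let $S\neq\emptyset$ satisfy (a) and (b). A vertex of $G/H$ without incoming lines must be $A$, and one without outgoing lines must be $B$. If we number the vertices along the arrows, $A$ comes first and $B$ last. Each proper initial segment defines a cut whose lines all point forward. By (a), this cut has total mass $\mu$, and such cuts cover $S$. There are three consequences.

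First, if no cut separating $A$ from $B$ has mass $\mu$, only the hard region is present. Then $F$ continues analytically through $k^2=\mu^2$.

Second, suppose that no sum $\sum\pm m_e$ over a non-empty set of lines vanishes. Then $G/H$ has only the vertices $A$ and $B$, and different cuts have different masses. Each threshold has at most one potential region, and its reduced graph is a sunset. The two-term structure found in \cite{DS} is therefore universal for generic masses.

Third, let $\mu$ be the lowest threshold. Then \emph{the non-empty sets satisfying} (a) \emph{and} (b) \emph{are exactly the unions of cuts of minimal mass, each with a unique orientation.} To see this, use the max-flow min-cut theorem \cite{FF}: there is a flow of value $\mu$ from $A$ to $B$ with $|f_e|\le m_e$. It saturates every minimal cut in the forward direction. Its restriction to a union of minimal cuts satisfies (a). It satisfies (b) because a directed cycle cannot cross a cut whose lines all point forward. The converse and the uniqueness follow from the first paragraph.

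When $S$ consists of all lines, the delta functions of Section 3 say that the numbers $t_e=m_e\alpha_e$ are differences of vertex times $t_v$. With $t_A=0$, we have $\sum m_et_e=\mu t_B$, and hence
\begin{equation}\label{lead}
c_{R,0}=\pi^{L/2}\int_{t_e>0}\prod_{v\ne A}\dd t_v\;\prod_e\frac{t_e^{\nu_e-1}}{m_e^{\nu_e}\Gamma(\nu_e)}\;U(t_e/m_e)^{-\frac{n-1}2}\,e^{-\mu t_B}.
\end{equation}

\section*{5. The sunset diagram with any number of loops}

Here $N=L+1$. A non-empty proper subset of the lines gives self-loops in $G/H$, so only two regions remain. To sum the potential one we use the Bessel representation, following \cite{GP}. Write $k=\sqrt{k^2}$, $\delta=\mu-k$, $\kappa_0=n/2-1$ and $\kappa_e=n/2-\nu_e$. Then
\[
F=2^{1-n}\int_0^\infty\dd t\,t^{n-1}\Big(\frac2{kt}\Big)^{\kappa_0}I_{\kappa_0}(kt)\prod_e\frac2{\Gamma(\nu_e)}\Big(\frac{2m_e}t\Big)^{\kappa_e}K_{\kappa_e}(m_et).
\]

At large $t$ the integrand expands in terms $t^{-1-\omega-j}e^{-\delta t}$, where $\omega=(n+1)L/2-\bar\nu$. Such a term, integrated over $t>1$, gives $\Gamma(-\omega-j)\delta^{\omega+j}$ plus an entire function. After sufficiently many terms are subtracted, the remainder has any prescribed number of derivatives at $\delta=0$. Inserting the asymptotic series of $I$ and $K$ and comparing with Theorem 1, we obtain
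\begin{equation}\label{FB}
F^{\rm(p)}=\frac{(2\sqrt\pi)^L\,\Gamma(-\omega)}{(2k)^{(n-1)/2}}\prod_e\frac{(2m_e)^{(n-1)/2-\nu_e}}{\Gamma(\nu_e)}\;\delta^\omega\,F_B .
\end{equation}
Here $F_B$ is the Lauricella function
\[
F_B=\sum_{j_0,\dots,j_N\ge0}\frac1{(1+\omega)_{j_0+\dots+j_N}}\prod_{i=0}^N\frac{(\frac12+\kappa_i)_{j_i}(\frac12-\kappa_i)_{j_i}}{j_i!}X_i^{j_i},
\qquad X_0=-\frac\delta{2k},\quad X_e=\frac\delta{2m_e}.
\]
This proves (i).

Up to normalization, $F_B$ is the integral of $\prod(1-v_iX_i)^{-1/2-\kappa_i}$ over the simplex $v_i\geq0$, $\sum v_i\le1$, with a Dirichlet weight. Integration by parts continues this integral in the parameters. So $F_B$ is analytic when no $X_i$ lies in $[1,\infty)$. Hence $y^{-\omega}F^{\rm(p)}$ is analytic in the $k^2$ plane cut along $(-\infty,(\mu-2m)^2]$. This domain contains both discs named in (ii).

The hard contribution $F-F^{\rm(p)}$ is analytic near $y=0$, and in the same domain away from $k^2>\mu^2$. By Section 4, it continues across $k^2>\mu^2$ from above. By complex conjugation it also continues from below. The two continuations agree near $y=0$, hence everywhere. Thus both series converge in the stated discs.

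To show that $y_0$ is the exact radius, first set $X_0=0$ and write
\[
\frac{\delta^\omega F_B}{\Gamma(1+\omega)}\bigg|_{X_0=0}=D(\delta)=\sum_j\frac{d_j\,\delta^{\omega+j}}{\Gamma(1+\omega+j)} .
\]
The $d_j$ are the coefficients of a product of $N$ series. The coefficients of the $e$-th factor are $\Gamma(j)(2m_e)^{-j}[\pi^{-1}\cos\pi\kappa_e+O(1/j)]$. Because of this factorial growth, the terms of the product in which $j$ is shared between factors are suppressed by $1/j$. Hence
\[
d_j=\frac{\Gamma(j)}{\pi(2m)^j}\Big[\sum_{e:\,m_e=m}\cos\pi\kappa_e+O(1/j)\Big].
\]
If the sum is non-zero, the $J$-th derivative of $D$, for $J>\mathrm{Re}\,\omega$, grows like $(2m-\delta)^{\omega-J}$ as $\delta\uparrow2m$.

Restoring $X_0$ adds $\int_0^\delta\mathcal K(\delta-\delta')D(\delta')\,\dd\delta'$, continued analytically in $\omega$ at the lower limit. The kernel is a Gauss function of $-(\delta-\delta')/2k$, which is analytic on the whole range because $k\ge\mu-2m>0$. This term is smoother by one order and cannot cancel the singularity. So $F^{\rm(p)}$ is singular at the pseudothreshold $y=y_0$. Since $F$ is regular there, the hard contribution is singular as well. This proves (ii).

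\section*{6. The hard contribution at two loops}

Each hard coefficient is a finite combination of threshold integrals $F_T$ with raised indices. In the Feynman parameter integral put $\alpha_i=1/(m_ix_i)$. This gives the projective integral (cf.\ \cite{BDU})
\[
F_T=\Gamma(\bar\nu-n)\prod_i\frac{m_i^{n/2-\nu_i}}{\Gamma(\nu_i)}\int\prod_i x_i^{\bar\nu-\nu_i-n/2-1}\;\ell^{\,\bar\nu-3n/2}\,P^{\,n-\bar\nu},
\]
with $\ell=\sum m_ix_i$ and
\[
P=m_1m_2x_3(x_1-x_2)^2+m_1m_3x_2(x_1-x_3)^2+m_2m_3x_1(x_2-x_3)^2 .
\]
The integral converges near $\nu_i=n/3>0$. There $\mathrm{Re}\,\omega>0$, so it equals the leading hard coefficient, and the equality extends by continuation.

The cubic $P=0$ has a node at $x_1=x_2=x_3$. As in \cite{DS}, we integrate along lines through the node. We split the domain into the six orderings of the $x_i$. For $x_1<x_2<x_3$, put $x=(v,\,v+t,\,v+t+1)$ with $v,t>0$. Then
\[
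\ell=\mu v+\ell_0,\qquad P=vQ+m_1t(1+t)\ell_0,
\]
\[
\ell_0=(m_2+m_3)t+m_3,\qquad Q=m_1m_2t^2+m_1m_3(1+t)^2+m_2m_3 .
\]
All these polynomials have positive coefficients and are linear in $v$.

For positive coefficients, divergences are associated with the facets of the Newton polygon. Integration by parts removes them, at the cost of dividing by the degrees of divergence shifted by integers \cite{Pan}. There are five facets here. The limits $t\to0$, $v\sim t\to0$ and $v\sim t\to\infty$ converge for $\nu_i>0$. The limits $v\to0$ and $v\to\infty$ have the degrees $\bar\nu-\nu_1-n/2$ and $2\omega$, which both depend on $\ep$. So the integral is a combination, with coefficients rational in $\ep$, of integrals that converge at $\ep=0$ and have the same singular polynomials. These can be expanded under the integral sign.

We now use the criterion of linear reducibility \cite{Br}. Suppose the polynomials are linear in $v$, and their coefficients and pairwise resultants in $v$ split into linear factors in $t$ over a field $\mathbb K$. Then convergent integrals of rational functions with these denominators, times logarithms of these polynomials, are $\mathbb K$-linear combinations of multiple polylogarithms with arguments in $\mathbb K$.

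In our case,
\begin{align*}
\ell|_{x_2=0}&=m_3-m_1t, & P|_{x_2=0}&=m_2t\,(m_1t-m_3),\\
\ell|_{x_3=0}&=-(m_1t+m_1+m_2), & P|_{x_3=0}&=-m_3(1+t)(m_1t+m_1+m_2),
\end{align*}
and $P=-\mu^2x_1x_2x_3$ on $\ell=0$. The only non-linear factor is $Q$, whose roots are
\[
t_\pm=\frac{-m_1m_3\pm\ii\sqrt{m_1m_2m_3\mu}}{m_1(m_2+m_3)} .
\]
The square root is symmetric in the masses, so the same field serves for all six orderings. This proves (iii). $\square$

\section*{7. Examples and comparison}

For $L=2$, $\nu_e=1$ and $\xi_i=m_i/\mu$, eq.~(\ref{FB}) gives
\[
F^{\rm(p)}=\pi\Gamma(2\ep-2)(\xi_1\xi_2\xi_3)^{\frac12-\ep}\,\frac{y^{2-2\ep}}{k^2}
\Big\{1+\frac z{16}\Big[5-18\ep-(1-2\ep)\sum_i\frac1{\xi_i}\Big]+O(z^2)\Big\}.
\]
This agrees with the two general-mass coefficients of \cite{DS}, apart from the overall sign of $C_2^{\rm(p-p)}$ in the arXiv text. Our sign is the one required by the equal-mass formula of that paper. For equal masses and $\ep\to0$, the next order also agrees: we recover the tabulated values $\tilde a_{2,3,4}=\frac1{12},\frac1{16},\frac{13}{256}$.

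Theorem 2 explains the numerical observations of \cite{DS}. For $\xi_i=(0.1,0.3,0.6)$, the series in $y$ diverges beyond $k^2=1.36\,\mu^2$, whereas the series in $z$ converges up to $k^2=\frac{16}7\mu^2$. For three equal masses, the series in $z$ converges for all $k^2>\mu^2/2$. For five unit masses we get $y_0=16$, which is the lower bound found in \cite{MV}.

As an example with coinciding thresholds, take the two-loop kite diagram with unit indices. Its lines $1,\dots,5$ are $AC$, $AD$, $CB$, $DB$ and $CD$. Let $m_1=m_3+m_5$ and $m_4=m_2+m_5$. The cuts $\{1,2\}$, $\{2,3,5\}$ and $\{3,4\}$ then have the same minimal mass $\mu$. Condition (c) removes four of their seven unions, including the three-particle cut itself. The remaining potential regions are $\{1,2\}$ and $\{3,4\}$, with $\omega_S=\frac12-\ep$, and the set of all lines, with $\omega_S=-2\ep$.

For the last one, let $\tau_1,\tau_2,\tau_3$ be the intervals between the times of $A,C,D,B$. In eq.~(\ref{lead}) we then have
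\[
U=\Big(\frac{\mu\tau_1}{m_1m_2}+\frac{m_4\tau_2}{m_2m_5}\Big)\Big(\frac{\mu\tau_3}{m_3m_4}+\frac{m_1\tau_2}{m_3m_5}\Big)-\frac{\tau_2^2}{m_5^2}.
\]
The common scale of the $\tau_j$ gives $\Gamma(2\ep)$. The remaining integral is finite at $\ep=0$ and follows from
\[
\int_a^\infty\dd X\int_b^\infty\dd Y\,(XY-c^2)^{-3/2}=\frac4c\arcsin\frac c{\sqrt{ab}} .
\]
Since the diagram is finite in four dimensions, the pole cancels against the hard contribution, and
\[
F=-\frac{4\pi}{\mu^2}\,\arcsin\sqrt{\frac{m_2m_3}{m_1m_4}}\;\ln z+\mathrm{const}+o(1).
\]
The coinciding thresholds thus produce a logarithmic divergence, although each cut alone would give a finite value.

\section*{8. Conclusions}

For totally massive self-energy diagrams, the threshold expansion is an identity between convergent series, at any number of loops and at every threshold. Only hard and potential regions occur. They are listed by conditions (a)--(c), and no regulator other than the dimension is needed. For the sunset diagram we have found the exact radius of convergence at every loop order. At two loops, the analytic evaluation extends to all orders in $\ep$.

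Some questions are not settled here. We have no explicit value of the radius for a general graph. Beyond the two-loop sunset, the hard coefficients are defined but not evaluated. Massless lines are excluded, because Lemma 1 uses the separation between the two points of the mass shell.

\section*{Appendix: Proof of Lemma 2}

A self-loop only contributes a power of $1+z$, so we assume that there are none. Put $1+z=\rho^2$ and take $\mathrm{Re}\,\nu_e$ large.

\medskip\noindent{\bf Time ordering.} For large real $\rho$ the diagram is below all thresholds. Introducing Euclidean vertex times with $t_A=0$, we have
\[
\hat F\propto\int\prod_e\dd\alpha_e\,\alpha_e^{\nu_e-3/2}\,U^{-\frac{n-1}2}\int\prod_{v\ne A}\dd t_v\,
\exp\Big[\mu t_B-\sum_e\Big(\rho^2m_e^2\alpha_e+\frac{t_e^2}{4\alpha_e}\Big)\Big],
\]
where $t_e$ is the absolute time difference along $e$. The Gaussian integral over the $t_v$ returns the usual alpha representation.

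Order the vertices in time and let $\tau_j>0$ be the successive intervals. Let $C_j$ be the set of lines crossing the $j$-th interval, and $M_j$ their total mass. Then $t_e=\sum_{j:\,e\in C_j}\tau_j$ and $\mu t_B=\sum\mu_j\tau_j$, with $\mu_j\in\{0,\pm\mu\}$.

Substitute $\alpha_e=t_e(1+u_e)^{\pm1}/(2\rho m_e)$ with $u_e>0$, and integrate over the common scale of the $\tau_j$. Up to a power of $\rho$ and factors meromorphic in $n,\nu_e$, we obtain a finite sum of integrals
\begin{equation}\label{euler}
\int_{\tau_1=1}\dd\tau\,\dd u\;\prod_et_e^{\nu_e-\frac12}(1+u_e)^{\pm(\nu_e-\frac12)-1}\;U^{-\frac{n-1}2}\;\Phi^{-d},
\end{equation}
where $U$ is evaluated at $t_e(1+u_e)^{\pm1}/m_e$, $d=\bar\nu+N/2-(n+1)L/2$, and
\[
\Phi=\sum_j\tau_j\Big[\rho M_j-\mu_j+\rho\sum_{e\in C_j}\frac{m_eu_e^2}{2(1+u_e)}\Big].
\]
They converge absolutely, since for real $n,\nu_e$ all the integrands above are positive.

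\medskip\noindent{\bf Continuation to the threshold.} Call a sum \emph{aligned} if its terms lie in a fixed sector of angle less than $\pi$. Its modulus is then comparable to the sum of the moduli of its terms.

Rescale $u_e\to\zeta u_e$ and $\tau_j\to\zeta_j\tau_j$, including the Jacobian. As long as $t_e$, $1+u_e$, $U$ and $\Phi$ stay aligned and no $\rho M_j-\mu_j$ vanishes, the integral converges absolutely and is holomorphic in $\rho,\zeta,\zeta_j$. It is independent of $\zeta$ and $\zeta_j$, because this is true for positive values. With $\vartheta=\pi/(8L+8)$, we proceed in three steps.
\begin{enumerate}
\item Rotate $\zeta$ from $1$ to $e^{-\ii\vartheta}$. Then $u_e^2/(1+u_e)$ has its argument in $[-2\vartheta,-\vartheta]$.
\item Move $\rho$ to $1-\ii\eta'$, with $\eta'>0$ small, inside $-\vartheta\le\arg\rho<0$.
\item For each $j$ with $M_j<\mu_j$, rotate $\zeta_j$ from $1$ to $e^{\ii\vartheta}$.
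\end{enumerate}
Throughout, the terms of $\Phi$ have arguments in a compact subset of $(-\pi,0]$, and the terms of $U$ have arguments of modulus at most $2L\vartheta<\pi/4$. At the end we multiply out $\rho=1-\ii\eta'$. All non-zero terms of $\Phi$ then have arguments in $[-\pi+\vartheta,0]$, so $\Phi$ is aligned uniformly in $\eta'>0$.

\medskip\noindent{\bf Reduction to monomials.} We use a geometric sector decomposition \cite{KU} in the logarithms of $\tau$, $u$ and $\eta'\le1$. Cut this space along all hyperplanes on which two Laurent monomials of degree up to a sufficiently large bound are equal, and triangulate the resulting cones.

In each cone the original variables are Laurent monomials in new variables $x_i\in(0,1]$, and $\eta'=x^b=\prod x_i^{b_i}$ with integers $b_i\ge0$. In each aligned sum one monomial dominates. The sum is therefore this monomial times a function that is analytic and non-zero on the closed cube. So (\ref{euler}) is a finite sum of integrals
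\[
\int\prod_i\dd x_i\,x_i^{a_i-1}\;g(x)\,\delta(\ln x^b-\ln\eta').
\]
The $a_i$ are affine in $n,\nu_e$. The function $g$ is holomorphic in a fixed neighbourhood of the cube and entire in $n,\nu_e$.

Choose $r_0<1$ such that this neighbourhood allows any of the variables to range over $|x_i|\le2r_0$ while the others stay in $[0,1]$. Split each integration at $r_0$, and treat the variables above $r_0$ as parameters. If all the remaining $b_i$ vanish, the term is absent for small $\eta'$. Otherwise rescale the remaining variables to $[0,1]$ and expand $g$ in them. The coefficient of $x^j$ is $O(2^{-|j|})$.

By Mellin inversion, this monomial contributes the sum of the residues in $s$ of
\[
\xi^{-s}\prod_i(a_i+j_i+b_is)^{-1},
\]
where $\xi$ is $\eta'$ divided by a number between $r_0^{\sum b_i}$ and $1$. The poles lie at $s=-(a_i+j_i)/b_i$.

Let $q$ be the product of the non-zero $b_i$. Every denominator in a residue is, up to a fixed factor, one of finitely many affine functions of $n,\nu_e$ plus a multiple of $1/q$. Poles that coincide identically produce powers of $\ln\xi$. All other denominators are bounded below, locally uniformly in $n,\nu_e$, apart from finitely many linear factors.

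Hence the sum over $j$ converges absolutely for $|\xi|<1$ and is meromorphic in $n,\nu_e$. It is a finite sum of powers and logarithms of $\eta'$ times power series in $\eta'^{1/q}$, convergent in a disc independent of $n,\nu_e$. Integration over the parameters, whose range is compact, preserves this form. Finally, $\eta'=\ii(\sqrt{1+z}-1)$ is an analytic local coordinate at $z=0$. Splitting each series into $q$ series in integer powers gives the lemma. $\square$

\end{document}
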